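# Exact expressions and complete characterization of boundary spin correlation functions of all periodic planar Ising ferromagnets on a finite cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract:** The correlation function between two spins in a boundary row of a finite Ising cylinder was recently calculated for the homogeneous rectangular lattice. We solve this problem for every periodic planar lattice with arbitrary ferromagnetic couplings, and for both boundaries. No reflection symmetry is assumed. Along a boundary, the correlation function is always a positive mixture of correlation functions of one-dimensional Ising rings, with rates and weights independent of the circumference. Between the two boundaries, it is given by the same rates and one Laurent polynomial whose zeros are all negative. We find four conditions satisfied by these data and prove that they are also sufficient, by constructing a layered triangular lattice with any prescribed data. Closed expressions are given for the fully anisotropic triangular lattice.

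## 1 Introduction

Consider the rectangular Ising model in zero field, with $N$ rows, free boundary rows and circumference $L$. Using Kaufman's spinor analysis [2], Mei [1] proved that

$$\langle\sigma_{1,1}\sigma_{1+P,1}\rangle=\sum_{j=1}^{N}w_j\,\frac{\lambda_j^{P}+\lambda_j^{L-P}}{1+\lambda_j^{L}},\tag{1}$$

where $\lambda_j=e^{-\gamma_{j-1}}$ and $w_j=2\Omega_{j-1}^2$ in the notation of Ref.[1]. The derivation uses the explicit eigenvectors of a symmetric transfer matrix with constant couplings. On a general lattice no such eigenvectors are available. The transfer matrix is not symmetric either, so it is not evident that its spectrum is real or that the weights are positive.

In this paper we obtain the following results.

(i) Formula (1), with distinct $\lambda_j\in(0,1)$ and positive $w_j$, holds for every periodic planar ferromagnet, at every temperature and every $L$. A companion formula holds for spins on opposite boundaries (Theorem 1 in Sec.4). This covers, for example, the square, triangular, honeycomb and kagome lattices rolled up along any lattice vector, with arbitrary periodic couplings.

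(ii) We determine exactly which data occur in these formulas (Theorem 2 in Sec.5). Hence the restrictions found in Theorem 1 cannot be strengthened.

(iii) We evaluate the data for the triangular lattice with three different couplings (Sec.6).

Boundary correlations of the rectangular lattice go back to McCoy and Wu [3], and the spectrum for free edges to Abraham [4]. Ref.[5] treats the two ends of a column, Ref.[6] half-infinite square, triangular and hexagonal cylinders, and Refs.[7, 8] layered half-planes. The Pfaffian structure of many-spin boundary correlations is known for one boundary [9] and for two [10].

The closest results for general graphs concern a disc. Lis [11] proved that matrices of boundary correlations are totally nonnegative, and Galashin and Pylyavskyy [12] described all boundary correlation matrices of a disc. For $L=\infty$, the nonnegativity of the weights and the location of the zeros in Theorem 1 can also be deduced from Ref.[11] and classical theorems on Hankel and Toeplitz matrices. To our knowledge, the finite-size expressions for general lattices, the relations between the two boundaries, and the converse are new.

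There are analogues in other models. Real spectra on a cylinder are known for the Laplacian [13] and for bipartite dimers [14]. Inverse problems for layered and cylindrical resistor networks are studied in Refs.[15, 16].

Our method combines spinor analysis with the theory of oscillatory matrices [17, 18]. We borrow the use of a limit of grids from Ref.[13], and row-by-row star–triangle transformations from Ref.[7]. Bidiagonal factors of a Jacobi matrix, similar to those in Sec.5, appear in Ref.[8].

## 2 Definitions and the matrix form of the correlation functions

A *strip* is a connected graph $G$ drawn in the plane without crossings, invariant under a horizontal translation, with finitely many vertices and edges per period. Its edges carry periodic couplings $K_e=J_e/kT\in(0,\infty)$. Identifying points that are $L$ periods apart gives a finite cylinder $G_L$, on which

$$\langle f\rangle_L=\frac1Z\sum_{\sigma}f(\sigma)\exp\Big(\sum_{e=uv}K_e\sigma_u\sigma_v\Big).\tag{2}$$

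Choose a vertex $a$ on the lower unbounded face of $G$ and a vertex $b$ on the upper one. Denote their translates by $a_P$ and $b_P$, and define

$$g_L(P)=\langle\sigma_{a_0}\sigma_{a_P}\rangle_L,\qquad g'_L(P)=\langle\sigma_{b_0}\sigma_{b_P}\rangle_L,\qquad h_L(P)=\langle\sigma_{a_0}\sigma_{b_P}\rangle_L.\tag{3}$$

Let $X_n,Z_n$ $(n=1,\dots,N)$ be Pauli matrices. Put $\nu=2N$, $B_{2n-1}=X_n$ and $B_{2n}=Z_nZ_{n+1}$. We call a matrix

$$T=e^{t_1B_{p_1}}e^{t_2B_{p_2}}\cdots e^{t_fB_{p_f}},\qquad 0<t_i<\infty,\tag{4}$$

*regular* if every index $1,\dots,\nu-1$ occurs among the $p_i$.

Up to a constant factor, such a matrix is the transfer matrix of one period of a strip made of $N$ horizontal lines. A bond $K$ along line $n$ contributes $e^{K^*X_n}$, where $e^{-2K^*}=\tanh K$. A bond $K$ between lines $n$ and $n+1$ contributes $e^{KZ_nZ_{n+1}}$. In particular, a rectangular lattice with arbitrary periodic couplings has a regular transfer matrix.

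Let $a_0$ and $b_0$ be the ends of the initial column, and write $A(P)=T^PAT^{-P}$. For $0\le P\le L$,

$$g_L(P)=\frac{\mathrm{Tr}(Z_1Z_1(P)T^L)}{\mathrm{Tr}\,T^L},\quad g'_L(P)=\frac{\mathrm{Tr}(Z_NZ_N(P)T^L)}{\mathrm{Tr}\,T^L},\quad h_L(P)=\frac{\mathrm{Tr}(Z_1Z_N(P)T^L)}{\mathrm{Tr}\,T^L}.\tag{5}$$

We first calculate (5) for regular $T$. Every strip is a limit of regular ones (Appendix B), and the limit is taken in Sec.4.

## 3 The calculation of the traces in Eq.(5)

**(1) The rotation matrix.** Define

$$\psi_{2n-1}=(-1)^{n-1}X_1\cdots X_{n-1}Z_n,\qquad \psi_{2n}=\psi_{2n-1}X_n,\qquad U=X_1\cdots X_N.$$

With $\eta=\mathrm{diag}(1,-1,\dots,1,-1)$, these matrices satisfy

$$\{\psi_p,\psi_q\}=2\eta_{pq},\qquad\psi_{p+1}=\psi_pB_p,\qquad Z_1=\psi_1,\qquad Z_N=(-1)^{N-1}\psi_\nu U.\tag{6}$$

The matrix $U$ commutes with $T$ and anticommutes with every $\psi_p$. The matrix $B_p$ anticommutes with $\psi_p,\psi_{p+1}$ and commutes with the other $\psi_q$.

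Write $\psi(v)=\sum_pv_p\psi_p$. It follows that $\psi(v)e^{tB_p}=e^{tB_p}\psi(R_p(t)v)$, where $R_p(t)$ is the identity matrix with the block

$$\begin{pmatrix}\cosh2t&\sinh2t\\ \sinh2t&\cosh2t\end{pmatrix}$$

inserted in rows and columns $p,p+1$. Therefore

$$\psi(v)T=T\psi(Mv),\qquad M=R_{p_f}(t_f)\cdots R_{p_1}(t_1),\qquad M^{\mathrm T}\eta M=\eta.\tag{7}$$

**(2) The spectrum of $M$.** Each $R_p(t)$ is totally nonnegative, has determinant 1, and is entrywise at least the identity matrix. Since every $p$ occurs, all entries $M_{p,p+1}$ and $M_{p+1,p}$ are positive. By Appendix A, $M$ is oscillatory, so its eigenvalues are positive and simple.

By (7) the spectrum is invariant under inversion. The number of eigenvalues is even, so none equals 1. We write them as $\lambda_j^{\pm1}$, with $1>\lambda_1>\dots>\lambda_N>0$.

Let $\Pi_j$ be the rank-one spectral projector for $\lambda_j$. The projector for $\lambda_j^{-1}$ is $\bar\Pi_j=\eta\Pi_j^{\mathrm T}\eta$. By (A1) and $\sum_j(\Pi_j+\bar\Pi_j)=1$,

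$$w_j:=2(\Pi_j)_{11}>0,\qquad w'_j:=2(\Pi_j)_{\nu\nu}>0,\qquad\sum_jw_j=\sum_jw'_j=1.\tag{8}$$

**(3) The spectrum of $T$.** Let $x_j,\bar x_j$ be eigenvectors of $M$ for $\lambda_j,\lambda_j^{-1}$. By (7), two eigenvectors are $\eta$-orthogonal unless their eigenvalues are reciprocal. After normalization, $\psi(x_j)$ and $\psi(\bar x_j)$ therefore satisfy the canonical anticommutation relations.

All entries of $T$ are positive. Let $\Omega$ be its Perron vector and $\Lambda$ its Perron eigenvalue, so that $U\Omega=\Omega$. We have $\psi(x_j)\Omega=0$, since otherwise $\Lambda/\lambda_j>\Lambda$ would be an eigenvalue of $T$.

The $2^N$ vectors $\prod_{j\in I}\psi(\bar x_j)\Omega$ thus form a basis. On them $T$ acts as $\Lambda\prod_{j\in I}\lambda_j$ and $U$ acts as $(-1)^{|I|}$. Hence

$$\Theta_L:=\frac{\mathrm{Tr}(UT^L)}{\mathrm{Tr}\,T^L}=\prod_j\frac{1-\lambda_j^L}{1+\lambda_j^L}.\tag{9}$$

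**(4) The contractions.** Put $\rho_+=T^L$, $\rho_-=UT^L$ and $\langle A\rangle_\epsilon=\mathrm{Tr}(A\rho_\epsilon)/\mathrm{Tr}\rho_\epsilon$. From $\psi(v)\rho_\epsilon=\epsilon\rho_\epsilon\psi(M^Lv)$ and cyclicity of the trace,

$$\langle\psi(v')\psi(v)\rangle_\epsilon=\epsilon\langle\psi(M^Lv)\psi(v')\rangle_\epsilon.$$

Add $\langle\psi(v)\psi(v')\rangle_\epsilon$ to both sides and use (6). This gives

$$\langle\psi(v)\psi(v')\rangle_\epsilon=2v'^{\mathrm T}\eta(1+\epsilon M^L)^{-1}v.\tag{10}$$

The same step applied to longer products gives Wick's rule.

Since $\psi_p(P)=\psi(M^{-P}e_p)$, substitution into (5) yields

$$g_L(P)=2\Big[\frac{M^P}{1+M^L}\Big]_{11},\quad g'_L(P)=2\Big[\frac{M^P}{1+M^L}\Big]_{\nu\nu},\quad h_L(P)=2(-1)^N\Theta_L\Big[\frac{M^P}{1-M^L}\Big]_{\nu1}.\tag{11}$$

Expanding in the projectors, the first two expressions take the form (1), with weights $w_j$ and $w'_j$.

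**(5) Opposite boundaries.** If $z^L=-\epsilon$, then $\sum_{P=0}^{L-1}z^PM^P=(1+\epsilon M^L)(1-zM)^{-1}$. Hence, for $0\le P<L$,

$$2(-1)^N\Big[\frac{M^P}{1+\epsilon M^L}\Big]_{\nu1}=\frac1L\sum_{z^L=-\epsilon}z^{-P}H(z),\qquad H(z):=2(-1)^N[(1-zM)^{-1}]_{\nu1}.\tag{12}$$

Introduce

$$D(z)=\prod_j(1-\lambda_jz)(1-\lambda_j/z),\qquad d_j=(1-\lambda_j^2)\prod_{i\ne j}(1-\lambda_i\lambda_j)(1-\lambda_i/\lambda_j).\tag{13}$$

Since $\det(1-zM)=(-z)^ND(z)/\prod_j\lambda_j$, we obtain

$$H(z)=\frac{Q(z)}{D(z)},\qquad Q(z)=2\lambda_1\cdots\lambda_N\,z^{-N}\,[\mathrm{adj}(1-zM)]_{\nu1}.\tag{14}$$

By the Lemma in Appendix A, $Q$ contains only the powers $z^{1-N},\dots,z^{N-1}$. Its coefficients are nonnegative, and its zeros in $\mathbb C\setminus\{0\}$ are negative.

Compare the poles of (12) and (14) at $z=\lambda_j^{\mp1}$, using $(\bar\Pi_j)_{\nu1}=-(\Pi_j)_{1\nu}$. We find

$$2(-1)^N(\Pi_j)_{\nu1}=Q(1/\lambda_j)/d_j,\qquad 2(-1)^N(\Pi_j)_{1\nu}=Q(\lambda_j)/d_j.\tag{15}$$

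As $\Pi_j$ has rank one, $(\Pi_j)_{11}(\Pi_j)_{\nu\nu}=(\Pi_j)_{1\nu}(\Pi_j)_{\nu1}$. That is,

$$w_jw'_j\,d_j^2=Q(\lambda_j)\,Q(1/\lambda_j).\tag{16}$$

## 4 Exact expressions and some properties of the correlation functions

Consider an integer $r\ge1$, numbers $\lambda_j,w_j,w'_j$ $(j=1,\dots,r)$, and a Laurent polynomial

$$Q(z)=q_mz^m+\dots+q_{m+s}z^{m+s},\qquad q_mq_{m+s}\ne0.$$

Put $w_0=1-\sum_{j=1}^r w_j$ and $w'_0=1-\sum_{j=1}^r w'_j$. Define $\Theta_L$, $D$ and $d_j$ by the products in (9) and (13), taken over $1,\dots,r$. We call these data *admissible* if the following hold.

- **(S1)** $1>\lambda_1>\dots>\lambda_r>0$; $w_j,w'_j>0$ for $j\ge1$; and $w_0,w'_0\ge0$.
- **(S2)** $Q$ has nonnegative coefficients, and its $s$ zeros in $\mathbb C\setminus\{0\}$ are negative.
- **(S3)** Eq.(16) holds for $j=1,\dots,r$.
- **(S4)** $s\le2r$, and if $s=2r$ then $q_mq_{m+s}\le w_0w'_0(\lambda_1\cdots\lambda_r)^2$.

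**Theorem 1.** *For every strip and every choice of $a_0,b_0$ there are unique admissible data, independent of $L$, such that for $1\le P\le L-1$*

$$g_L(P)=\sum_{j=1}^rw_j\frac{\lambda_j^P+\lambda_j^{L-P}}{1+\lambda_j^L},\qquad g'_L(P)=\sum_{j=1}^rw'_j\frac{\lambda_j^P+\lambda_j^{L-P}}{1+\lambda_j^L},\tag{17}$$

*and for all $L\ge1$ and all $P$*

$$h_L(P)=\prod_{j=1}^r\frac{1-\lambda_j^L}{1+\lambda_j^L}\;\cdot\;\frac1L\sum_{z^L=1}\frac{z^{-P}\,Q(z)}{\prod_{j=1}^r(1-\lambda_jz)(1-\lambda_j/z)}.\tag{18}$$

**(1) Proof of Theorem 1.** Relabelling $b_P\to b_{P+1}$ only multiplies $Q$ by a power of $z$. We may therefore use the regular matrices $T^\delta$ of Appendix B. They have a fixed $N$, and their correlation functions tend to those of $G_L$ as $\delta\to0$. By Sec.3, each $T^\delta$ satisfies (17) and (18) with $r=N$. We must control the degeneration of its data.

(i) *Compactness.* The numbers $\lambda_j^\delta,w_j^\delta,w_j'^\delta$ lie in $[0,1]$. By the Cauchy–Schwarz inequality, (16) and $0<d_1^\delta\le1$,

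$$Q^\delta(1)^2\le Q^\delta(\lambda_1^\delta)\,Q^\delta(1/\lambda_1^\delta)\le1.$$

So the coefficients of $Q^\delta$ are bounded, and all the data converge along a subsequence.

By (9) and (B1), $1-\lambda_1^\delta\ge\Theta_1^\delta$ stays away from zero. Let $r$ be the number of $\lambda_j^\delta$ with a nonzero limit. The other modes drop out of (17) and (18), so both formulas hold for $G$.

Since $G$ is connected and ferromagnetic, $g_2(1)>0$ and $h_1(0)>0$. Hence $r\ge1$ and $Q\not\equiv0$.

(ii) *Conditions (S1)–(S3).* Hurwitz's theorem gives (S2). For $j\le r$, Eq.(16) passes to the limit, which is (S3). Its right side is positive, so $w_j>0$, $w'_j>0$ and $d_j\neq0$. The last fact means that $\lambda_1,\dots,\lambda_r$ are distinct. By (8),

$$w_0=\lim\sum_{j>r}w_j^\delta\ge0,\qquad w'_0=\lim\sum_{j>r}w_j'^\delta\ge0.\tag{19}$$

(iii) *Condition (S4).* If $r=N$, then $s\le2N-2<2r$. Otherwise put $\lambda=\lambda_{r+1}^\delta$, which tends to zero. From (13), $|d_{r+1}^\delta|\le\prod_{i\le r}(\lambda_i^\delta/\lambda)$. Keeping one term of each factor on the right side of (16), we get

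$$q_m^\delta q_{m+s}^\delta\,\lambda^{2r-s}\le w_{r+1}^\delta w_{r+1}'^\delta\,(\lambda_1^\delta\cdots\lambda_r^\delta)^2.$$

The right side is bounded, so $s\le2r$. If $s=2r$, the limit of this inequality and (19) give the rest of (S4).

(iv) *Uniqueness.* Let $L\to\infty$. Then $g_\infty(P)=\sum_jw_j\lambda_j^P$ for $P\ge1$, which determines $\lambda_j$ and $w_j$. Likewise $g'_\infty$ determines $\lambda_j$ and $w'_j$. The $h_\infty(P)$ are the Laurent coefficients of $Q/D$ on the unit circle, so they determine $Q$. ∎

By (iv), the $\lambda_j$ do not depend on the choice of $a$ or of $b$. Every mode is therefore visible from every boundary spin.

**(2) Two inequivalent spins on one boundary.** Let $\tilde a$ be another vertex on the lower face, labelled so that $a_0,\tilde a_0,a_1$ are met in this order along the face. Let $\tilde w_j$ be its weights. With $\lambda_0=0$ and $0^0=1$, we have for $0\le P\le L-1$

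$$\langle\sigma_{a_0}\sigma_{\tilde a_P}\rangle_L=\sum_{j=0}^r\frac{\alpha_j\lambda_j^P+\beta_j\lambda_j^{L-1-P}}{1+\lambda_j^L},\qquad\alpha_j,\beta_j\ge0,\qquad\alpha_j\beta_j=\lambda_jw_j\tilde w_j\ \ (j\ge1),\tag{20}$$

where $\alpha_j,\beta_j$ do not depend on $L$.

To prove this, first let $T$ be regular and cut it at the column of $\tilde a_0$. Then $T=T_1T_2$ and $M=M_2M_1$. By (10), the correlation equals $2[M_1M^P(1+M^L)^{-1}]_{11}$. This has the stated form with

$$\alpha_j=2(M_1\Pi_j)_{11},\qquad\beta_j=2\lambda_j(\Pi_jM_1^{-1})_{11}.$$

The matrices $M_1\Pi_jM_1^{-1}$ are the projectors belonging to the regular matrix $T_2T_1$. Since $\Pi_j$ has rank one, $\alpha_j\beta_j=\lambda_jw_j\tilde w_j>0$.

Now slide the cut continuously through the factors of (4), starting from $T_1=1$. There $\alpha_j=w_j>0$, and $\alpha_j\beta_j$ is positive at every position of the cut. Hence $\alpha_j,\beta_j>0$ throughout.

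Taking $P=0$ or $P=L-1$ and letting $L\to\infty$ shows that $\sum\alpha_j\le1$ and $\sum\beta_j\le1$. We may thus let $\delta\to0$ as in step (1). The modes tending to zero form the term $j=0$.

**(3) Many spins.** Take $0\le P_1<\dots<P_k<L$ and $0\le P'_1<\dots<P'_{k'}<L$ with $k+k'$ even, and put $\epsilon=(-1)^{k'}$. Then

$$\big\langle\sigma_{a_{P_1}}\cdots\sigma_{a_{P_k}}\,\sigma_{b_{P'_{k'}}}\cdots\sigma_{b_{P'_1}}\big\rangle_L=\Theta_L^{(1-\epsilon)/2}\,\mathrm{Pf}\,\mathcal A.\tag{21}$$

The antisymmetric matrix $\mathcal A$ is indexed by the spins in the order written. Above the diagonal its entries are

$$\mathcal A(a_P,a_{P+\Delta})=\sum_{j=1}^rw_j\frac{\lambda_j^\Delta+\epsilon\lambda_j^{L-\Delta}}{1+\epsilon\lambda_j^L},\qquad \mathcal A(a_P,b_{P'})=\frac1L\sum_{z^L=-\epsilon}z^{P-P'}\frac{Q(z)}{D(z)}.$$

The entry $\mathcal A(b_{P+\Delta},b_P)$ is the first expression with $w'_j$ in place of $w_j$.

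For regular $T$, insert the operators into the trace in order of position, and move each $U$ arising from (6) to the right. The resulting sign is that of the permutation leading to the order in (21). Wick's rule, (10) and (12) then give the formula. It passes to the limit as in step (1). Thus the data of Theorem 1 determine the joint law of all $\sigma_{a_P}$ and $\sigma_{b_P}$, for every $L$.

**(4) Monotonicity.** The function $(\lambda^P+\lambda^{L-P})/(1+\lambda^L)$ is the correlation function of an Ising ring with $\tanh K=\lambda$. It is log-convex in $P$, and it equals

$$\lambda^P+(\lambda^{-P}-\lambda^P)\frac{\lambda^L}{1+\lambda^L}.$$

Hence, for every strip, $g_L(P)$ is log-convex in $P$ and decreasing for $P\le L/2$. It is strictly decreasing in $L$ for $L>P\ge1$, and

$$g_\infty(P)\le g_L(P)\le g_\infty(P)+g_\infty(L-P).\tag{22}$$

The planar hypothesis cannot be dropped. A long ring with a fixed second-neighbour coupling and a sufficiently weak first-neighbour coupling has $g_L(2)>g_L(1)$.

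**(5) The order of limits.** Let $G^{(1)}\subset G^{(2)}\subset\cdots$ be strips exhausting a half-plane lattice, with $a$ on the lower face of each. The probability measure $\sum_{j\ge0}w_j\delta_{\lambda_j}$ of $G^{(N)}$ has moments $g_\infty^{(N)}(P)$. These increase with $N$ by Griffiths' inequality, so the measures converge weakly to a measure $\mu$ on $[0,1]$. By (17),

$$\lim_{N\to\infty}g_L^{(N)}(P)=\int_{[0,1]}\frac{\lambda^P+\lambda^{L-P}}{1+\lambda^L}\,d\mu(\lambda).$$

It follows that

$$\lim_{L\to\infty}\lim_{N\to\infty}g_L^{(N)}([L/2])=\mu(\{1\}),\qquad\lim_{N\to\infty}\lim_{L\to\infty}g_L^{(N)}([L/2])=0.$$

Here $\mu(\{1\})=\lim_{P\to\infty}\int\lambda^Pd\mu$ is the boundary long range order of the half-plane. So the dependence on the order of limits found in Ref.[1] occurs on every such lattice, precisely when its boundary is ordered.

## 5 Construction of a lattice with prescribed correlation functions

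**Theorem 2.** *Every admissible set of data belongs to some strip. The strip can be chosen as a subgraph of the triangular lattice with at most $2r+2$ rows, with one spin per period in each row.*

We describe such lattices by words, read from the bottom upwards. Let $c_i$ $(i\in\mathbb Z)$ be the spins of the current row.

- $\mathsf C$ adds the chain of bonds $c_ic_{i+1}$.
- $\mathsf V$ starts a new row $c'$, with bonds $c_ic'_i$.
- $\mathsf W$ starts a new row $c'$, with the zigzag of bonds $c_ic'_i$ and $c_ic'_{i+1}$.

Each family of bonds has its own positive coupling. The lowest row consists of the $a_P$ and the highest of the $b_P$. We denote by $\mathsf A_\ell$ the alternating word $\mathsf{CVCV}\cdots$ of length $\ell$.

Attaching a pendant row $\mathsf V$ with coupling $K$ to a boundary multiplies the weights of that boundary by $\tanh^2K$ and multiplies $Q$ by $\tanh K$.

The proof first realizes $\lambda_j$ and $w'_j$, then inserts the zeros of $Q$, and finally fixes the normalization.

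**(1) One boundary.** Consider the rectangular lattice $\mathsf A_{2r-1}$. Let its vertical couplings be $K_1,\dots,K_{r-1}$, put $K_0=0$, and let its dual horizontal couplings be $K_1^*,\dots,K_r^*$. Then $M=R_oR_e$, where $R_o=\prod_nR_{2n-1}(K_n^*)$ and $R_e=\prod_nR_{2n}(K_n)$.

The symmetric matrix $\tilde M=R_e^{1/2}R_oR_e^{1/2}$ is similar to $M$ by a matrix that leaves the first coordinate alone. It satisfies $\tilde M^{-1}=\eta\tilde M\eta$. Therefore its submatrix $\mathcal J$ with odd indices is a diagonal block of the block-diagonal matrix $(\tilde M+\tilde M^{-1})/2$. By (8), the spectral measure of $\mathcal J$ at $e_1$ has mass $w_j$ at $(\lambda_j+\lambda_j^{-1})/2$.

Direct multiplication gives $(\mathcal J-1)/2=AA^{\mathrm T}$ and $(\mathcal J+1)/2=A'A'^{\mathrm T}$. Here $A,A'$ are lower bidiagonal, with diagonal entries $u_n,u'_n$ and subdiagonal entries $v_n,v'_n$:

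$$\begin{aligned}u_n&=\cosh K_{n-1}\sinh K_n^*,&\qquad v_n&=\sinh K_n\cosh K_n^*,\\ u'_n&=\cosh K_{n-1}\cosh K_n^*,&v'_n&=\sinh K_n\sinh K_n^*.\end{aligned}\tag{23}$$

Conversely, take distinct $\lambda_j\in(0,1)$ and positive weights with sum 1. There is a unique $r\times r$ Jacobi matrix $\mathcal J$ with positive off-diagonal entries and the corresponding spectral measure. Its eigenvalues exceed 1. The Cholesky factors of $(\mathcal J\mp1)/2$ therefore exist, and their entries $u_n,v_n,u'_n,v'_n$ are positive. They satisfy

$$u_nv_n=u'_nv'_n,\qquad u_n'^2-u_n^2=1+v_{n-1}^2-v_{n-1}'^2\qquad(v_0=v'_0=0).$$

By induction, $u'_n>u_n$ and $v_n>v'_n$. So (23) is solved by the positive couplings

$$\tanh K_n^*=u_n/u'_n,\qquad\sinh^2K_n=v_n^2-v_n'^2.\tag{24}$$

For this lattice $Q$ is constant. Indeed $[(1-zM)^{-1}]_{\nu1}=[(R_e^{-1}-zR_o)^{-1}]_{\nu1}$, and $R_e^{-1}-zR_o$ is tridiagonal. Its corner cofactor is, up to sign, the product of its subdiagonal entries, which is a multiple of $z^r$.

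Now let admissible data be given. Apply (24) to the weights $w'_j/(1-w'_0)$ and turn the lattice upside down. If $w'_0>0$, attach a pendant row on top with $\tanh^2K=1-w'_0$.

The result has the prescribed $\lambda_j$ and $w'_j$, and its polynomial is constant. Its word is $\mathsf A_\ell$, where $\ell=2r-1$ if $w'_0=0$ and $\ell=2r$ otherwise. By (S4), $s\le\ell$.

**(2) Inserting one zero.** Suppose that a word begins with $\mathsf C$, and let $t$ be the hyperbolic tangent of this coupling. Replace each bond $c_ic_{i+1}$ of the lowest row by two bonds through a new spin $a_i$. Give these bonds hyperbolic tangents $\tau$ and $\tau'$, with $\tau\tau'=t$.

This replaces the first letter by $\mathsf W$ and does not change the law of the old spins. Given the old spins, the new ones are independent, with means

$$\alpha\sigma_{c_i}+\beta\sigma_{c_{i+1}},\qquad\alpha=\frac{\tau(1-\tau'^2)}{1-t^2},\qquad\beta=\frac{\tau'(1-\tau^2)}{1-t^2}.\tag{25}$$

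Thus $h_L(P)$ becomes $\alpha h_L(P)+\beta h_L(P-1)$. So $Q$ is multiplied by $\alpha+\beta z$, while $\lambda_j$ and $w'_j$ are unchanged. As $\tau$ runs over $(t,1)$, the new zero $-\alpha/\beta$ takes every negative value.

This operation also shows that

$$w_0=0\quad\text{for every word beginning with }\mathsf C.\tag{26}$$

To see this, note that the old lattice has $g_\infty(P)=\sum_{j\ge1}w_j\lambda_j^P+w_0\delta_{P0}$. By (25), for $P\ge1$ the new lattice has the correlation function

$$(\alpha^2+\beta^2)g_\infty(P)+\alpha\beta\big(g_\infty(P-1)+g_\infty(P+1)\big).$$

This is a combination of the $\lambda_j^P$ plus the term $\alpha\beta w_0\delta_{P1}$. Theorem 1, applied to the new lattice, allows no such term.

**(3) Inserting all zeros.** The star–triangle transformation turns a ferromagnetic star into a ferromagnetic triangle, and conversely, without changing the law of the other spins [19]. Apply it to the middle spins of $\mathsf{WV}$, or to the triangles of $\mathsf{WC}$. This gives

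$$\mathsf{WV}\to\mathsf{CW},\qquad\mathsf{WC}\to\mathsf{VW}.\tag{27}$$

Neither move removes the lowest or the highest row.

Step (2) turns $\mathsf A_n\mathsf W^k$, with $n\ge1$, into $\mathsf W\,\mathsf{VCV}\cdots\mathsf W^k$. Moving the first letter upwards by (27) gives $\mathsf A_{n-1}\mathsf W^{k+1}$. Since $s\le\ell$, we can repeat this $s$ times and insert all zeros of $Q$.

We reach the word $\mathsf A_{\ell-s}\mathsf W^s$, with data $(\lambda_j,\hat w_j,w'_j,\hat Q)$. After relabelling the $b_P$, we have $Q=\kappa\hat Q$ for some $\kappa>0$. Both sets of data satisfy (S3), so $w_j=\kappa^2\hat w_j$ for $j\geq1$.

It remains to prove that $\kappa\le1$. If $\kappa=1$ we are then done, and if $\kappa<1$ we attach a pendant row at the bottom with $\tanh K=\kappa$.

**(4) The normalization.** There are three cases.

(i) $s<\ell$. The word begins with $\mathsf C$, so $\hat w_0=0$ by (26). Hence $\kappa^2=\sum_{j\ge1}w_j\le1$.

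(ii) $s=\ell=2r-1$. A pendant row on top does not affect the lowest row. By (27), $\mathsf W^{2r-1}\mathsf V\to\mathsf C\mathsf W^{2r-1}$. Again $\hat w_0=0$ and $\kappa\le1$.

(iii) $s=\ell=2r$. Here $w'_0>0$. We claim that the word $\mathsf W^{2r}$ gives equality in (S4).

Number its rows $0,\dots,2r$ and add a chain of coupling $\delta$ to row 0. Take row 0 as line 1, and the zigzag formed by rows $2n-1$ and $2n$ as line $n+1$. The transfer matrix is then regular with $N=r+1$. The indices in (4) are

$$2N-1,\ 2N-2,\ \dots,\ 2,\ 1,\ 2,\ \dots,\ 2N-1.$$

Let $\delta\to0$. The argument of Sec.4(1) applies, since (B1) holds here with no strong bonds. By uniqueness the limit has $r$ modes, so only $\lambda_N^\delta$ tends to zero.

The polynomial $Q^\delta$ contains only the powers $z^{-r},\dots,z^r$. Its limit is a shift of $\hat Q$, which has $2r$ zeros. So the extreme coefficients of the limit are $\hat q_{-r}$ and $\hat q_r$. Multiply (16) for $j=N$ by $(\lambda_N^\delta)^{2r}$ and use (19). In the limit,

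$$\hat w_0w'_0(\lambda_1\cdots\lambda_r)^2=\hat q_{-r}\hat q_r,$$

as claimed.

Condition (S4) for the prescribed data now reads $\kappa^2\hat w_0\le w_0$. Since $w_0=1-\kappa^2(1-\hat w_0)$, this is exactly $\kappa\le1$. ∎

**(5) Consequences.** By (21), the joint law of the spins $a_P,b_P$ of any strip is reproduced, for all $L$ at once, by a layered subgraph of the triangular lattice.

If only the $a_P$ are observed, the layered rectangular lattice (24) suffices, with a pendant row when $w_0>0$. The law of these spins is therefore reflection symmetric and reflection positive, even when $G$ has no reflection symmetry.

Finally, fix $L$. The closure of the set of vectors $(g_L(1),\dots,g_L(L-1))$ over all strips is exactly the convex hull of the vectors of Ising rings with $0\le\tanh K\le1$.

## 6 Demonstration on the anisotropic triangular lattice

Take $N$ rows. Join the site $(l,n)$ to $(l+1,n)$, $(l,n+1)$ and $(l+1,n+1)$ with couplings $K_1$, $K_2$ and $K_3$. For $K_2\ne K_3$ there is no reflection symmetry along the rows. Write

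$$C=\cosh2K_1^*,\quad S=\sinh2K_1^*,\quad C_i=\cosh2K_i,\quad S_i=\sinh2K_i\quad(i=2,3).$$

The transfer matrix is regular:

$$T=\Big(\prod_{n<N}e^{K_2B_{2n}}\Big)\,e^{K_1^*B_{2N-1}}e^{K_3B_{2N-2}}e^{K_1^*B_{2N-3}}\cdots e^{K_3B_2}e^{K_1^*B_1}.$$

To find $H$, solve $x=e_1+zMx$ by following $x$ through the factors of $M$. Let $(u_n,v_n)$ be its components $2n-1,2n$ just before the factor $R_{2n-1}$, and $(u'_n,v'_n)$ the same components just after it.

On components $2n,2n+1$, the $K_2$ block maps $(zv'_n,z\zeta)$ to $(\xi,u_{n+1})$, and the $K_3$ block maps $(\xi,u'_{n+1})$ to $(v_n,\zeta)$. Eliminating the intermediate values $\xi,\zeta$, we obtain

$$S\binom{u_n}{u'_n}=-F_1\binom{v_n}{v'_n},\qquad(S_2+S_3z)\binom{v_n}{v'_n}=F_2\binom{u_{n+1}}{u'_{n+1}},$$

$$F_1=\begin{pmatrix}C&-1\\1&-C\end{pmatrix},\qquad F_2=\begin{pmatrix}C_2C_3&S_2S_3-z\\z^{-1}-S_2S_3&-C_2C_3\end{pmatrix}.$$

The end conditions are $u_1-zu'_1=1$ and $v_N=zv'_N=x_\nu$. Therefore

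$$H(z)=\frac{2S^N(S_2+S_3z)^{N-1}}{E_N},\qquad E_N=(1,\,-z)\,F_1(F_2F_1)^{N-1}\binom{1}{1/z}.\tag{28}$$

Put $y=z+1/z$. Direct multiplication and the Cayley–Hamilton theorem give

$$\begin{aligned}E_1&=2C-y,\\ E_2&=(2CC_2C_3+2S_2S_3-y)E_1-S^2(2C_2C_3-2+S_2S_3y),\\ E_{n+1}&=(2CC_2C_3+2S_2S_3-y)E_n-S^2(S_2^2+S_3^2+S_2S_3y)E_{n-1}\qquad(n\ge2).\end{aligned}\tag{29}$$

By Sec.3, $H$ has poles at all $\lambda_j^{\pm1}$. So the $N$ roots of the polynomial $E_N(y)$ are $2\cosh\gamma_j$, where $\lambda_j=e^{-\gamma_j}$ and $0<\gamma_1<\dots<\gamma_N$.

A half-turn of the lattice exchanges the two boundaries, so $w_j=w'_j$. Eq.(16) now gives the weights without any calculation of eigenvectors:

$$w_j=\frac{S^N\,(S_2^2+S_3^2+2S_2S_3\cosh\gamma_j)^{(N-1)/2}}{\sinh\gamma_j\,\big|E_N'(2\cosh\gamma_j)\big|}.\tag{30}$$

Eqs.(17), (29) and (30) give the correlation function in a boundary row. For opposite rows, (11) and (15) give, for $0\le P\le L$,

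$$h_L(P)=\prod_{i=1}^N\tanh\frac{L\gamma_i}{2}\;\sum_{j=1}^N(-1)^{j-1}w_j\,\frac{\cosh\big[(\frac L2-P)\gamma_j+\phi_j\big]}{\sinh\frac{L\gamma_j}{2}},\tag{31}$$

$$\phi_j=\frac{N-1}{2}\ln\frac{S_2+S_3e^{\gamma_j}}{S_2+S_3e^{-\gamma_j}}.$$

For $K_3=0$ the lattice is rectangular and $\phi_j=0$. In that case (17) is formula (1) of Ref.[1], and (31) extends the column correlation of Ref.[5] to every horizontal displacement.

## 7 Summary

The boundary correlation functions of every periodic planar Ising ferromagnet on a finite cylinder are given by (17), (18), (20) and (21), with data independent of the circumference. For one marked spin per period on each boundary, conditions (S1)–(S4) describe exactly which data occur. We have not characterized the joint data of several marked spins per period. Bulk spins and magnetic fields are not treated.

## Appendix A Some results on totally nonnegative matrices

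A matrix is *totally nonnegative* if all its minors are nonnegative, and *totally positive* if they are all positive. We use the following classical facts (Ref.[17], Chapter II; Ref.[18], Chapters 2 and 5).

(i) Products of totally nonnegative matrices are totally nonnegative. Every totally nonnegative matrix is a limit of totally positive ones.

(ii) A nonsingular totally nonnegative matrix whose entries just above and just below the diagonal are positive is *oscillatory*, that is, it has a totally positive power.

(iii) The eigenvalues $\Lambda_i$ of an oscillatory $\nu\times\nu$ matrix are positive and simple. They are strictly interlaced by the eigenvalues $\Lambda'_k$ of the matrix obtained by deleting the first row and column. The same holds for the last row and column.

By Cramer's rule and (iii), the spectral projector $\Pi$ for $\Lambda_i$ satisfies

$$\Pi_{11}=\frac{\prod_k(\Lambda_i-\Lambda'_k)}{\prod_{k\ne i}(\Lambda_i-\Lambda_k)}>0,\qquad\text{and likewise}\qquad\Pi_{\nu\nu}>0.\tag{A1}$$

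**Lemma.** *Let $M$ be an oscillatory $\nu\times\nu$ matrix with $\nu\ge2$. Then $[\mathrm{adj}(1-zM)]_{\nu1}$ is a nonzero combination of $z,\dots,z^{\nu-1}$ with nonnegative coefficients, and all its zeros are real and nonpositive.*

*Proof.* First let $M$ be totally positive. The required entry is $(-1)^{\nu+1}$ times the minor of $1-zM$ with rows $2,\dots,\nu$ and columns $1,\dots,\nu-1$. Taking the Schur complement of the corner entry $-zM_{\nu1}$ gives

$$[\mathrm{adj}(1-zM)]_{\nu1}=zM_{\nu1}\det(1+zY),\qquad Y_{ij}=\frac{M_{i1}M_{\nu j}}{M_{\nu1}}-M_{ij}\quad(2\le i,j\le\nu-1).$$

The same Schur complement shows that

$$\det Y[I,J]=\frac{\det M[I\cup\{\nu\},\{1\}\cup J]}{M_{\nu1}}>0.$$

So $Y$ is totally positive and has positive eigenvalues, which proves the claim in this case.

The general case follows from (i) and Hurwitz's theorem. The limit polynomial is not zero, because $(M^P)_{\nu1}>0$ for some $P$. ∎

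## Appendix B Every strip is a limit of regular ones

Draw $G_1$ inside an annulus. Join $a$ to the lower rim by an arc through the lower face, and $b$ to the upper rim by an arc through the upper face. Let the two arcs end at the same horizontal position. If a vertex $\tilde a$ is needed, join it to the lower rim by a further arc. After an isotopy, all edges and arcs are polygonal.

Surround the vertices by small disjoint squares. Outside the squares, the edges and arcs are disjoint compact curves, so they are a positive distance apart. On a sufficiently fine rectangular grid, with $N$ rows say, they can be replaced by nearby disjoint lattice paths that meet the squares only at their ends.

Mark one bond on the path of each edge $e$ and give it the coupling $K_e$. Call a bond *strong* if it is an unmarked bond of a path or belongs to a chosen spanning tree of a square. Give strong bonds the coupling $1/\delta$, and all remaining bonds the coupling $\delta$.

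The resulting transfer matrix $T^\delta$ is regular. The strong bonds form disjoint trees, one for each vertex of $G_1$. The trees of $a$ and $b$ contain the two ends of one column.

For fixed $L$, as $\delta\to0$, the spins in each tree become equal and the weak bonds disappear. So all correlation functions tend to those of $G_L$.

Finally, $\Theta_1^\delta=\mathrm{Tr}(UT^\delta)/\mathrm{Tr}\,T^\delta$ is a ratio of two partition functions. In the numerator, one column of horizontal couplings has its sign reversed. The strong bonds form a forest, so flipping suitable spins makes all of them positive again. Comparing the two sums term by term then gives

$$\Theta_1^\delta\ge\exp\Big(-2\sum_{e\ \text{not strong}}K_e\Big).\tag{B1}$$

The right side stays bounded away from zero as $\delta\to0$.

## References

[1] T. Mei. Exact expressions of correlation functions between two spins in the boundary row of the two-dimensional rectangular Ising model with periodic-free boundary conditions and finite size. arXiv:2608.19274, 2026.

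[2] B. Kaufman. Crystal statistics. II. Partition function evaluated by spinor analysis. *Phys. Rev.*, 1949, **76**, 1232.

[3] B. M. McCoy, T. T. Wu. *The Two-Dimensional Ising Model.* Harvard University Press, 1973.

[4] D. B. Abraham. On the transfer matrix for the two-dimensional Ising model. *Stud. Appl. Math.*, 1971, **50**, 71.

[5] T. Mei. Exact expressions of spin-spin correlation functions of the two-dimensional rectangular Ising model on a finite lattice. *Entropy*, 2018, **20**, 277.

[6] Y. Saint-Aubin, L.-P. Arguin, H. Aurag. Behavior of the two-dimensional Ising model at the boundary of a half-infinite cylinder. arXiv:0909.4041.

[7] H. J. Hilhorst, J. M. J. van Leeuwen. Nonuniversal and anomalous surface critical behavior in an inhomogeneous semi-infinite Ising model. *Phys. Rev. Lett.*, 1981, **47**, 1188.

[8] D. Chelkak, C. Hongler, R. Mahfouf. Magnetization in the zig-zag layered Ising model and orthogonal polynomials. arXiv:1904.09168.

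[9] J. Groeneveld, R. J. Boel, P. W. Kasteleyn. Correlation-function identities for general planar Ising systems. *Physica A*, 1978, **93**, 138.

[10] R. L. Greenblatt. The boundary disorder correlation for the Ising model on a cylinder. *SciPost Phys. Core*, 2025, **8**, 017.

[11] M. Lis. The planar Ising model and total positivity. *J. Stat. Phys.*, 2017, **166**, 72.

[12] P. Galashin, P. Pylyavskyy. Ising model and the positive orthogonal Grassmannian. *Duke Math. J.*, 2020, **169**, 1877.

[13] R. Kenyon. Determinantal spanning forests on planar graphs. arXiv:1702.03802.

[14] P. Pylyavskyy. Cylindrical dimers and monomial immanants. arXiv:2611.29860, 2026.

[15] D. V. Ingerman. Discrete and continuous Dirichlet-to-Neumann maps in the layered case. *SIAM J. Math. Anal.*, 2000, **31**, 1214.

[16] T. Lam, P. Pylyavskyy. Inverse problem in cylindrical electrical networks. arXiv:1104.4998.

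[17] F. R. Gantmacher, M. G. Krein. *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems.* Revised edition, AMS Chelsea, 2002.

[18] A. Pinkus. *Totally Positive Matrices.* Cambridge University Press, 2010.

[19] R. J. Baxter. *Exactly Solved Models in Statistical Mechanics*, Chapter 6. Academic Press, 1982.
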